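\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
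\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\gen}{\mathrm{gen}}

\title{The Degree of the Theta Map in Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree of the theta map on the moduli space of rank five bundles with trivial determinant over every curve of genus two. It equals $9224$, unless the Jacobian has real multiplication by $\BZ[\frac{1+\sqrt5}{2}]$, in which case it is smaller by an explicit amount. In every rank $r\ge5$, we show that the degree depends on the curve and is at least $2^{r^2-O(r\log r)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus two, with canonical bundle $K$ and Jacobian $J$. Let $\Theta\subset J^1:=\Pic^1(C)$ be the theta divisor. The moduli space $M_r$ of semistable bundles on $C$ of rank $r$ and trivial determinant is a normal projective variety of dimension $r^2-1$. For $E\in M_r$, the locus
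\[
\Theta_E=\{x\in J^1 : H^0(E\otimes x)\neq0\}
\]
is either a divisor in $|r\Theta|$ or all of $J^1$. In the second case we say that $E$ has \emph{no theta divisor}. The assignment $E\mapsto\Theta_E$ is the \emph{theta map}
\[
\theta_r\colon M_r\dashrightarrow |r\Theta|\cong\BP^{r^2-1}.
\]
By \cite{BNR}, it is the map given by the determinant line bundle $\CL$ on $M_r$, and the bundles without theta divisor are the base points of $|\CL|$.

Beauville proved that $\theta_r$ is generically finite \cite{Bea1} and raised the problem of finding its degree $d_r(C)$ \cite[\S4]{Bea2}. The known values are
\[
d_2(C)=1,\qquad d_3(C)=2,\qquad d_4(C)=30,
\]
for every curve $C$; see \cite{NR}, \cite{Ort} and \cite{Pau}, respectively. In these ranks the base locus is empty or finite. From rank five on, it has positive dimension and meets the singular locus of $M_r$.

In this article, we solve the problem in rank five for all curves. We also show that for every $r\ge5$ the answer is not a single number, because it depends on the N\'eron--Severi lattice of $J$.

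\subsection{Statement of the main formula}
We write $\Theta$ also for the principal polarization of $J$, so that $\Theta^2=2$.

\begin{definition}
For a positive integer $r$, set
\[
\CN_r=\{B\in\NS(J): B\cdot\Theta=r,\ B^2=2r\},\qquad \nu_r(C)=\#\CN_r .
\]
\end{definition}

By the Hodge index theorem, $\CN_r$ is finite, it is empty for $r\le3$, and $\CN_4=\{2\Theta\}$. For $r\ge5$ it contains no multiple of $\Theta$, and $B\mapsto r\Theta-B$ is a free involution of it. Thus $\nu_r(C)$ is even for $r\ge5$, and it vanishes when $J$ has Picard number one.

\begin{theorem}\label{thm:five}
For every curve $C$ of genus two,
\[
d_5(C)=9224-25\,\nu_5(C).
\]
The base locus of $|\CL|$ on $M_5$ is the disjoint union of an abelian surface and $25\,\nu_5(C)$ points. Blowing up this locus, with its reduced structure, resolves $\theta_5$.
\end{theorem}

The correction term has an analog in all higher ranks. The degree is a constructible function of the curve, so it takes a constant value $d_r^{\gen}$ on a dense open subset of the moduli space of curves.

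\begin{theorem}\label{thm:jump}
For every $r\ge5$ and every curve $C$ of genus two,
\[
d_r(C)\le d_r^{\gen}-r^2\,\nu_r(C).
\]
In particular, $d_r$ is not constant: it is at most $d_r^{\gen}-2r^2$ for all curves whose Jacobian lies on the Humbert surface of discriminant $r(r-4)$.
\end{theorem}

Beauville showed that $d_r(C)\ge2^{\lfloor r/3\rfloor}$ and expected the true value to be much larger \cite[Remark~2.3]{Bea1}. His results and the local structure of $M_r$ give the following bound.

\begin{theorem}\label{thm:growth}
For every $r\ge3$ and every curve $C$ of genus two,
\[
d_r(C)\ge\binom{2r-4}{r-2}\,d_{r-1}(C),\qquad\text{and hence}\qquad d_r(C)\ge\frac{2^{(r-2)^2}}{\sqrt{(r-2)!}}.
\]
\end{theorem}

\begin{remark}
We do not determine $d_r(C)$ exactly for $r\ge6$. The numerical analysis of Section~\ref{sec:base} then allows further types of base points, which we do not treat.
\end{remark}

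\subsection{Specializations}
The principal polarization identifies $\NS(J)$ with the group of endomorphisms of $J$ fixed by the Rosati involution \cite[\S5.2]{BL}. A class $B$ corresponds to an endomorphism with characteristic polynomial
\begin{equation}\label{eq:charpoly}
t^2-(B\cdot\Theta)\,t+\tfrac12B^2 .
\end{equation}
After subtracting $2$, we see that $\nu_5(C)$ is the number of symmetric endomorphisms $\psi$ with $\psi^2=\psi+1$. Theorem~\ref{thm:five} therefore gives the following.

\begin{corollary}
We have $d_5(C)=9224$ if and only if $J$ does not have real multiplication by $\BZ[\frac{1+\sqrt5}{2}]$. If $J$ has such real multiplication and Picard number two, then $d_5(C)=9174$.
\end{corollary}

For example, the Jacobian of $y^2=x^5-1$ has endomorphism ring $\BZ[e^{2\pi i/5}]$, so this curve has $d_5=9174$.

\subsection{Related work and future directions}
The first bundles without theta divisor were found by Raynaud \cite{Ray}, who restricted to $C$ the Fourier--Mukai transforms of the line bundles $\CO_J(m\Theta)$. For other constructions of base points see \cite{Pop} and \cite[\S2]{Bea2}, and for a study of the base locus through Raynaud's bundles see \cite{Hein}. The closest result to ours is due to Pauly \cite{Pau}, who extended work of Hitching \cite{Hit} on symplectic bundles. He proved that the base scheme in rank four consists of $16$ reduced points, and deduced that $d_4=46-16$. Brivio and Verra \cite{BV} describe the general fiber of $\theta_r$ in terms of a Brill--Noether locus of the curve $\Theta_E$.

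The additional base points in Theorems~\ref{thm:five} and~\ref{thm:jump} come from Raynaud's construction, applied to a polarization that is not a multiple of $\Theta$. Our classification of base points is an elementary version of the study of the largest wall in the space of stability conditions on $J$ \cite{Bri,AB}. Bounding this wall by means of the equation of the curve is an idea familiar from restriction theorems \cite{Fey}, and the relation between walls and the cohomology of general twists is developed in \cite{LR}. The proofs below do not depend on the results of these four papers.

\begin{problem}
Compute $d_r^{\gen}$ for $r\ge6$, and determine the order of growth of $\log d_r^{\gen}$.
\end{problem}

\begin{problem}
Does $d_r$ drop along every Humbert surface of discriminant $\Delta$, for all large $r\equiv\Delta\pmod2$?
\end{problem}

\subsection{Sketch of proof}
In Section~\ref{sec:raynaud} we attach to each class in $\CN_r$ a set of $r^2$ reduced isolated base points of $|\CL|$ on $M_r$. In Section~\ref{sec:base} we show that the only other base points in rank five are direct sums of a rank four Raynaud bundle and a line bundle. They form an abelian surface $X$ in the singular locus of $M_5$. In Section~\ref{sec:cone} we prove that the leading terms of the theta functions have no common zero on the projectivized normal cone of $X$. The contribution of $X$ is then an integral of theta classes over the Jacobian, and it equals $13500$. Subtracting the contributions from $\CL^{24}=22724$ gives Theorem~\ref{thm:five}. Theorems~\ref{thm:jump} and~\ref{thm:growth} are proved in Section~\ref{sec:higher}.

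\section{Raynaud bundles and isolated base points}\label{sec:raynaud}

In this section, we construct the bundles that account for all base points in rank at most five, and we compute the derivatives of the theta functions at them.

\subsection{Local equations}
For $x\in J^1$, let $s_x\in H^0(M_r,\CL)$ be the section that cuts out $\{E: x\in\Theta_E\}$. These sections span $H^0(M_r,\CL)$, and $s_x$ corresponds to the hyperplane in $|r\Theta|$ of divisors through $x$ \cite{BNR}.

Consider a family of bundles of degree zero over a smooth germ, with central fiber $E$. The locus where $h^0(\,\cdot\otimes x)>0$ is cut out by the determinant of a square matrix of size $h^0(E\otimes x)$. This matrix vanishes at the origin. Its differential is the Kodaira--Spencer map followed by the cup product
\begin{equation}\label{eq:cup}
\Ext^1(E,E)\longrightarrow\Hom\big(H^0(E\otimes x),H^1(E\otimes x)\big),\qquad \xi\longmapsto\xi(x);
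\end{equation}
see \cite{Las1}. When the determinant of the family is trivial, this function is the pullback of $s_x$ up to a unit.

\subsection{Semi-homogeneous bundles}
Fix $p_0\in C$ and let $i\colon C\hookrightarrow A$ be the corresponding Abel--Jacobi embedding. Here $A$ is the Jacobian, and we reserve the letter $J$ for its dual $\Pic^0(A)\cong\Pic^0(C)$. For $\alpha\in J$, let $P_\alpha$ be the line bundle in $\Pic^0(A)$ that restricts to $\alpha$. The class of $C$ in $A$ is $\Theta$.

For a sheaf $F$ on $A$, we have $\ch F=(\rk F,c_1(F),\chi(F))$. We set
\[
d(F)=c_1(F)\cdot\Theta,\qquad \mu(F)=\frac{d(F)}{2\rk F},
\]
so that $\mu(F(-C))=\mu(F)-1$. Stability on $A$ always means slope stability of torsion-free sheaves. For semistable $F$, the Bogomolov inequality and the Hodge index theorem give
\begin{equation}\label{eq:bog}
\chi(F)\le\frac{c_1(F)^2}{2\rk F}\le\mu(F)^2\rk F .
\end{equation}

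Let $\Phi\colon D^b(A)\to D^b(J)$ be the Fourier--Mukai equivalence \cite{Muk2}. The derived fiber of $\Phi(F)$ at $\alpha$ computes $H^*(F\otimes P_\alpha)$, and $\Phi$ exchanges twisting by $P_\alpha$ with translation by $\alpha$. On Chern characters it acts by $(a,B,c)\mapsto(c,-\hat B,a)$, where $B\mapsto\hat B$ is an isometry $\NS(A)\to\NS(J)$ preserving $\Theta$.

Let $N$ be an ample line bundle on $J$ with $c_1(N)=\hat B$ and $\hat B^2=2a$. Then
\[
W_N:=\Phi^{-1}(N^{-1})
\]
is a vector bundle with Chern character $(a,B,1)$. Its pullback by an isogeny is a sum of copies of one line bundle \cite[Proposition~3.11]{Muk2}, so it is semistable. By construction, $W_N\otimes P_\alpha$ has $h^0=1$ and no higher cohomology for every $\alpha$. The bundles $W_N$ with fixed $B$ form a single orbit under twisting by $J$. The stabilizer $\Sigma$ is the group of translations preserving $N$, and has order $a^2$.

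The next lemma belongs to Mukai's theory of semi-homogeneous bundles \cite{Muk1}. We include the short proof.

\begin{lemma}\label{lem:semihom}
Let $W$ be a semistable sheaf with $\ch W=(a,B,1)$, where $B^2=2a$ and $B\cdot\Theta>0$. Then $W\cong W_N$ for some $N$, and $\End W\cong\bigoplus_{\sigma\in\Sigma}P_\sigma$.
\end{lemma}

\begin{proof}
Let $W_j$ be the Jordan--H\"older factors of $W$, of ranks $a_j$. Write $c_1(W_j)=a_jB/a+D_j$, so that $D_j\cdot\Theta=0$ and $\sum D_j=0$. By \eqref{eq:bog},
\[
1=\sum_j\chi(W_j)\le\sum_j\frac{c_1(W_j)^2}{2a_j}=1+\sum_j\frac{D_j^2}{2a_j}\le1 .
\]
Hence $D_j=0$ and $\chi(W_j)=a_j/a$ for all $j$. Since $\chi(W_j)$ is an integer, $W$ is stable. Applying \eqref{eq:bog} to $W^{\vee\vee}$ shows that $W$ is locally free.

Choose $N$ with $c_1(N)=\hat B$. By the previous paragraph, $W_N$ is also stable. Since $\Phi(W_N^\vee\otimes W)\ne0$, some twist $W_N^\vee\otimes W\otimes P_\alpha$ has nonzero cohomology. Its Euler characteristic is $2a-B^2=0$, so $H^0$ or $H^2$ is nonzero. By Serre duality, there is a nonzero map between $W_N$ and $W\otimes P_\alpha$ in one direction. It is an isomorphism by stability, which proves the first claim.

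The isomorphisms $W\otimes P_\sigma\cong W$ give maps $P_\sigma\to\End W$. The trace pairing of $P_\sigma$ with $P_\tau$ is zero unless $\tau=\sigma^{-1}$, and it is nonzero in that case because $W$ is simple. Thus $\bigoplus P_\sigma\to\End W$ is injective on fibers, and both sides have rank $a^2$.
\end{proof}

\subsection{Restriction to the curve}
We use the principal polarization to view $\CN_a$ inside $\NS(A)$. Its elements are ample classes.

\begin{definition}
Let $B\in\CN_a$. A \emph{Raynaud bundle of class $B$} is a bundle $R=W|_C\otimes\CO_C(-p_0)$, where $W=W_N$ has Chern character $(a,B,1)$.
\end{definition}

Such a bundle has rank $a$ and degree zero. For $B=2\Theta$, these are the rank four bundles of \cite{Ray}.

\begin{proposition}\label{prop:raynaud}
Let $R$ be a Raynaud bundle of class $B\in\CN_a$.
\begin{enumerate}
\item $R$ is stable, and $h^0(R\otimes x)=1$ for all $x\in J^1$. The line bundle $R^0\Phi(i_*R(p_0))$, whose fibers are these spaces of sections, has class $-\hat B$.
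\item The Raynaud bundles of class $B$ form one $J$-orbit with stabilizer of order $a^2$. Exactly $a^2$ of them have trivial determinant.
\item If $\xi\in\Ext^1(R,R)$ satisfies $\xi(x)=0$ for general $x\in J^1$, then $\xi\in H^1(\CO_C)\cdot\mathrm{id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:semihom}, $\End R=\bigoplus_{\sigma\in\Sigma}\sigma$ is a sum of distinct line bundles of degree zero. Suppose that $F\subset R$ is a proper nonzero subbundle with $\deg F\ge0$. Then $(R/F)^\vee\otimes F$ is a subbundle of $\End R$ of nonnegative degree, so it contains a summand $\sigma$. This is impossible, since its elements are nilpotent while $R\otimes\sigma\to R$ is an isomorphism. Hence $R$ is stable.

The same decomposition shows that $R\otimes\alpha\cong R$ if and only if $\alpha\in\Sigma$. There are $a^4$ elements $\alpha$ for which $R\otimes\alpha$ has trivial determinant. This proves (2).

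The bundle $W^\vee(C)$ is semistable with Chern character $(a,a\Theta-B,1)$, and $a\Theta-B\in\CN_a$. By Lemma~\ref{lem:semihom} and Serre duality, $W(-C)\otimes P_\alpha$ has $h^2=1$ and no other cohomology. For $x=\alpha(p_0)$, the sequence
\[
0\to W(-C)\to W\to i_*R(p_0)\to0
\]
therefore gives isomorphisms
\begin{equation}\label{eq:ident}
H^0(R\otimes x)\cong H^0(W\otimes P_\alpha),\qquad H^1(R\otimes x)\cong H^2(W(-C)\otimes P_\alpha).
\end{equation}
It also gives $R^0\Phi(i_*R(p_0))=\Phi(W)=N^{-1}$. This proves (1).

For (3), consider the coboundary map
\[
\partial\colon H^1(C,\End R)\to H^2(A,\End W\otimes\CO(-C))=\Ext^2(W,W(-C)).
\]
Under \eqref{eq:ident}, the map $\xi(x)$ is the cup product with $\partial\xi$. Since $\Phi$ is an equivalence, it identifies $\Ext^2(W,W(-C))$ with the space of maps between the line bundles $R^0\Phi(W)$ and $R^2\Phi(W(-C))$. The fibers of the map attached to $\partial\xi$ are these cup products. The hypothesis therefore gives $\partial\xi=0$. So $\xi$ comes from
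\[
H^1(A,\End W)=\bigoplus_{\sigma\in\Sigma}H^1(A,P_\sigma)=H^1(\CO_A)\cdot\mathrm{id}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:isolated}
The Raynaud bundles of rank $r$ with trivial determinant are $r^2\nu_r(C)$ distinct smooth points of $M_r$. At each of them, the differentials $ds_x$ span the cotangent space. In particular, they are isolated reduced points of the base scheme of $|\CL|$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:raynaud}(1), the bundle $R$ determines the class $B$, so the count follows from part (2). The tangent space at $R$ is the traceless part of $\Ext^1(R,R)$, and $ds_x$ is the linear form $\xi\mapsto\xi(x)$. By part (3), these forms have no common zero other than the origin.
\end{proof}

\section{The base locus in rank five}\label{sec:base}

We now show that Raynaud bundles account for all base points in low rank.

\begin{theorem}\label{thm:base}
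Let $E$ be a semistable bundle on $C$ of degree zero and rank $r\le5$, with $H^0(E\otimes x)\ne0$ for all $x\in J^1$. Then some Jordan--H\"older factor of $E$ is a Raynaud bundle.
\end{theorem}

Throughout this section, $G=i_*E(p_0)$. This sheaf is pure of dimension one, and $d(G)=2r$. By semistability, every subsheaf of $G$ has $\chi\le0$. The \emph{slopes} of a torsion-free sheaf on $A$ are the slopes of its Harder--Narasimhan factors.

\subsection{Test pairs}

\begin{definition}
A \emph{test pair} is a morphism $f\colon W\to G$ of coherent sheaves on $A$ such that all slopes of $W/W_{\tors}$ are positive, and $\ker f$ is torsion-free with all slopes at most zero.
\end{definition}

For a test pair, $W_{\tors}$ injects into $G$, so $\chi(W_{\tors})\le0$. Moreover,
\[
d(W/W_{\tors})\le d(W)=d(\ker f)+d(\im f)\le2r .
\]
Let $a_j$ and $d_j>0$ be the ranks and degrees of the Harder--Narasimhan factors of $W/W_{\tors}$. Then \eqref{eq:bog} gives
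\begin{equation}\label{eq:chibound}
\chi(W)\le\sum_j\frac{d_j^2}{4a_j}\le r^2 .
\end{equation}

\begin{lemma}\label{lem:exists}
There is a test pair with $\chi(W)>0$.
\end{lemma}

\begin{proof}
The hypothesis on $E$ gives $R^0\Phi(G)\ne0$. Let $N$ have class $m\Theta$ with $m\gg0$. Then
\[
\Hom(W_N,G)=\Hom(N^{-1},R^0\Phi(G))\ne0 .
\]
The bundle $W_N$ is semistable of rank $m^2$ and slope $1/m$, and $\chi(W_N)=1$. Choose a nonzero map $g\colon W_N\to G$. Let $F\subset\ker g$ be the part of the Harder--Narasimhan filtration with positive slopes. Then $W=W_N/F\to G$ is a test pair.

The slopes of $F$ lie in $(0,1/m]$, so \eqref{eq:bog} gives $\chi(F)\le\rk F/m^2\le1$. If $\chi(F)=1$, then $F$ has the same rank and slope as $W_N$, and $W$ has finite length. Since $G$ is pure, this contradicts $g\ne0$. Hence $\chi(F)\le0$ and $\chi(W)\ge1$.
\end{proof}

Test pairs of rank zero have $\chi\le0$. By Lemma~\ref{lem:exists} and \eqref{eq:chibound}, the ratio $\chi(W)/\rk W$ attains a positive maximum on test pairs of positive rank. We write this maximum as $\lambda^2$ with $\lambda>0$. Every test pair, of any rank, then satisfies $\chi\le\lambda^2\rk$.

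Fix a test pair $f\colon W\to G$ attaining the maximum, and set
\[
a=\rk W,\qquad c=\chi(W)=\lambda^2a,\qquad W_0=W/W_{\tors},\qquad W'=\ker f .
\]

\begin{lemma}\label{lem:slopes}
All slopes of $W'$ are at most $-\lambda$. Multiplication by the equation of $C$ induces an inclusion $W_0(-C)\subset W'$, and all slopes of $W_0$ lie in $[\lambda,1-\lambda]$.
\end{lemma}

\begin{proof}
Let $F\subset W'$ be the Harder--Narasimhan factor of largest slope. Then $W/F\to G$ is a test pair, so $\chi(F)\ge\lambda^2\rk F$. By \eqref{eq:bog}, we get $\mu(F)^2\ge\lambda^2$. Since $\mu(F)\le0$, this means $\mu(F)\le-\lambda$.

Next let $F$ be the Harder--Narasimhan factor of $W_0$ of smallest slope. The restriction of $f$ to $\ker(W\to F)$ is a test pair, so again $\chi(F)\ge\lambda^2\rk F$. Hence $\mu(F)\ge\lambda$.

The equation of $C$ annihilates $G$, so the multiplication map $W(-C)\to W$ lands in $W'$. It factors through $W_0(-C)$ because $W'$ is torsion-free. The resulting map is an isomorphism away from $C$, hence injective. So the slopes of $W_0(-C)$ are at most $-\lambda$.
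\end{proof}

\subsection{Proof of Theorem~\ref{thm:base}}
Lemma~\ref{lem:slopes} gives $\lambda\le\frac12$, that is, $a\ge4c$. Both $W_0$ and $W'$ have rank $a$, so
\begin{equation}\label{eq:degrees}
d(W_0)\ge2\sqrt{ac},\qquad d(W')\le-2\sqrt{ac},\qquad d(W_0)-d(W')\le d(\im f)\le2r .
\end{equation}
Hence $4c\le2\sqrt{ac}\le r\le5$. This forces $c=1$ and $a\in\{4,5,6\}$.

Every slope $\mu$ of $W_0$ now satisfies
\[
|2\mu-1|\le1-\frac2{\sqrt a}<\frac15 .
\]
For a Harder--Narasimhan factor of rank at most five, $2\mu$ is a fraction with denominator at most five, so $\mu=\frac12$. Therefore $W_0$ cannot have two distinct factors, and it is semistable. It also follows that $d(W_0)=a$ if $a\le5$. If $a=6$, then \eqref{eq:degrees} gives $2\sqrt6\le d(W_0)\le10-2\sqrt6$, so $d(W_0)=5$.

Put $B=c_1(W_0)$. We have $\chi(W_0)=1-\chi(W_{\tors})\ge1$, and \eqref{eq:bog} reads
\[
2a\,\chi(W_0)\le B^2\le\tfrac12(B\cdot\Theta)^2 .
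\]
In each case this forces $\chi(W_0)=1$ and $\chi(W_{\tors})=0$. Since $B^2$ is even, the possibilities are
\[
(a,\,B\cdot\Theta,\,B^2)=(4,4,8),\quad(5,5,10),\quad(5,5,12),\quad(6,5,12).
\]
In the last two cases, $D=B-2\Theta$ satisfies $D\cdot\Theta=1$ and $D^2=0$. By \eqref{eq:charpoly}, $D$ defines a nontrivial symmetric idempotent. This splits $(A,\Theta)$ as a product of elliptic curves, which contradicts the irreducibility of $C$. So $a\in\{4,5\}$ and $B\in\CN_a$. By Lemma~\ref{lem:semihom}, $R=W_0|_C(-p_0)$ is a Raynaud bundle.

Finally, $d(W')$ is an integer that is at most $-2\sqrt a$. For $a\in\{4,5\}$, this gives $d(W')\le-a=d(W_0(-C))$. The inclusion $W_0(-C)\subset W'$ thus has cokernel of finite length. It is an equality, because $W_0$ is locally free and $W'$ is torsion-free. We obtain subsheaves
\[
W_{\tors}\subset\im f\subset G\qquad\text{with}\qquad(\im f)/W_{\tors}\cong W_0/W_0(-C)=i_*R(p_0).
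\]
Both have Euler characteristic zero, so they correspond to subbundles of $E$ of degree zero. Since $R$ is stable, it is a Jordan--H\"older factor of $E$. \qed

\begin{corollary}\label{cor:base}
The base locus of $|\CL|$ on $M_5$ is the disjoint union of the $25\,\nu_5(C)$ points of Corollary~\ref{cor:isolated} and the surface
\[
X=\{R\oplus(\det R)^{-1}: R\text{ is a Raynaud bundle of rank four}\}.
\]
\end{corollary}

\section{The normal cone and the degree in rank five}\label{sec:cone}

The surface $X$ consists of singular points of $M_5$. In this section, we describe its normal cone and compute its contribution to $\CL^{24}$.

\subsection{Local structure at split bundles}
For $r\ge3$, let $S\subset M_r$ be the locus of bundles $F\oplus L$, where $F$ is stable of rank $r-1$ and degree zero and $L=(\det F)^{-1}$. It is smooth and isomorphic to the moduli space of such $F$. At a point $E=F\oplus L$ of $S$, set
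\[
T=T_ES\cong\Ext^1(F,F),\qquad U=\Ext^1(L,F),\qquad U'=\Ext^1(F,L).
\]
The spaces $U$ and $U'$ have dimension $r-1$. The germ of $T\oplus U\oplus U'$ at the origin is the base of a versal deformation of $E$ with trivial determinant. By Luna's slice theorem, the germ of $M_r$ at $E$ is its quotient by $\mathbb G_m$, acting with weights $0,1,-1$; see \cite{Las2}. Thus, analytically near $E$,
\begin{equation}\label{eq:luna}
(M_r,S)\cong(T\times\CK,\ T\times\{0\}),\qquad \CK=\{u\otimes u'\}\subset U\otimes U' .
\end{equation}
Here $\CK$ is the affine cone over the Segre variety $\BP^{r-2}\times\BP^{r-2}$.

Now let $r=5$. By Proposition~\ref{prop:raynaud}(2), $X$ is an orbit of $J$ acting on $S$, with stabilizer of order $16$. So $X$ is an abelian surface. Fix a Raynaud bundle $R_0$ of rank four with trivial determinant. Then
\[
\pi\colon J\to X,\qquad\alpha\mapsto(R_0\otimes\alpha)\oplus\alpha^{-4},
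\]
is \'etale of degree $16$. By \eqref{eq:luna}, the fiber of the normal cone $C_XM_5$ at $E=R\oplus L$ is
\begin{equation}\label{eq:fiber}
\big(\Ext^1(R,R)/H^1(\CO_C)\big)\times\CK .
\end{equation}

\subsection{Leading terms of theta functions}
Fix $E=R\oplus L\in X$. The curve $\Theta_L\subset J^1$ consists of the points $x=L^{-1}(p)$ with $p\in C$. For such $x$, the cup product \eqref{eq:cup} gives maps of one-dimensional spaces
\[
u(x)\colon H^0(L\otimes x)\to H^1(R\otimes x),\qquad u'(x)\colon H^0(R\otimes x)\to H^1(L\otimes x)
\]
for $u\in U$ and $u'\in U'$. The next proof uses the evaluation sequence in the manner of \cite[\S1]{Bea1} and \cite[\S2.1]{Pau}.

\begin{lemma}\label{lem:nonzero}
If $u\ne0$ and $u'\ne0$, then $u(x)\ne0$ and $u'(x)\ne0$ for general $x\in\Theta_L$.
\end{lemma}

\begin{proof}
Put $V=R^\vee\otimes L\otimes K$ and $V'=R\otimes L^{-1}\otimes K$. These bundles are stable of rank four and slope two, and each has a four-dimensional space of sections. By Proposition~\ref{prop:raynaud}(1) and Serre duality, $h^0(V(-p))=h^0(V'(-p))=1$ for all $p\in C$.

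Serre duality also identifies $U=H^0(V)^\vee$ and $U'=H^0(V')^\vee$. For $x=L^{-1}(p)$, the map $u(x)$ vanishes if and only if $u$ annihilates the line $H^0(V(-p))$. Likewise, $u'(x)$ vanishes if and only if $u'$ annihilates the line $H^0(V'(-\bar p))$, where $K=\CO(p+\bar p)$. It suffices to show that the lines $H^0(V(-p))$ span $H^0(V)$, since the same argument applies to $V'$.

Let $H$ be their span and let $k=\dim H$. We have $k\ge2$, because a nonzero section cannot vanish everywhere. The lines form a line subbundle $\Lambda\subset H\otimes\CO_C$, which is the kernel of the evaluation map to $V$. Since they span $H$, we have $h^0(\Lambda^{-1})\ge k$. If $k\in\{2,3\}$, then on a curve of genus two this implies $\deg\Lambda^{-1}\ge2(k-1)$. Then $(H\otimes\CO_C)/\Lambda\subset V$ has rank $k-1$ and slope at least two, which contradicts the stability of $V$. Hence $k=4$.
\end{proof}

\begin{proposition}\label{prop:blowup}
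Let $Y$ be the exceptional divisor of the blowup of $M_5$ along $X$. The sections of $\CL(-Y)$ induced by the $s_x$ have no common zero on $Y$.
\end{proposition}

\begin{proof}
Let $\fm$ be the maximal ideal at $E=R\oplus L\in X$. Let $I_S\subset I_X$ be the ideals of $S$ and $X$. We must show that the classes of the $s_x$ in $I_X/\fm I_X$ have no common zero on the cone \eqref{eq:fiber} other than its vertex.

In the coordinates \eqref{eq:luna}, write
\[
s_x\equiv s_x|_S+b_x(u\otimes u')\pmod{\fm I_S},
\]
where $b_x$ is a linear form on $U\otimes U'$. It is the part of the quadratic term of $s_x$, pulled back to the versal base, that is bilinear in $u$ and $u'$. Up to a unit, $s_x|_S$ is the product $g_xh_x$ of the local equations of the loci $h^0(F\otimes x)>0$ and $h^0((\det F)^{-1}\otimes x)>0$. The function $g_x$ vanishes on $X$, and its linear term is $\xi\mapsto\xi(x)$.

If $x\in\Theta_L$, then $h_x\in\fm$, so $s_x|_S\in\fm I_X$. On the versal base, $s_x$ is a $2\times2$ determinant. By \eqref{eq:cup}, the off-diagonal entries have linear terms $u(x)$ and $u'(x)$, and the linear terms of the diagonal entries depend only on $T$. So the class of $s_x$ is a nonzero multiple of
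\begin{equation}\label{eq:lead1}
u(x)\,u'(x).
\end{equation}
If $x\notin\Theta_L$, then $h_x$ is a unit, and the class of $s_x$ is
\begin{equation}\label{eq:lead2}
c_x\,\xi(x)+b_x(u\otimes u')\qquad\text{with }c_x\ne0 .
\end{equation}

Let $(\xi,u\otimes u')$ be a common zero of these classes. By \eqref{eq:lead1} and Lemma~\ref{lem:nonzero}, we have $u\otimes u'=0$. Then \eqref{eq:lead2} and Proposition~\ref{prop:raynaud}(3) give $\xi\in H^1(\CO_C)$.
\end{proof}

\subsection{The Segre class}
Let $\CP$ be the Poincar\'e bundle on $C\times J$, trivialized along $\{p_0\}\times J$, and let $q$ be the projection to $J$. For a bundle $V$ on $C$ and an integer $k$, the Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{eq:grr}
\ch\,Rq_*(V\otimes\CP^k)=\chi(V)-k^2\rk(V)\,\Theta ;
\end{equation}
see \cite[Chapter~VIII, \S2]{ACGH}. We follow the conventions of \cite{Ful} for Segre classes.

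\begin{proposition}\label{prop:segre}
We have $\displaystyle\int_X(1+c_1(\CL))^{24}\cap s(X,M_5)=13500$.
\end{proposition}

\begin{proof}
The map $\pi$ classifies the family $(R_0\otimes\CP)\oplus\CP^{-4}$. The line bundle $\pi^*\CL$ is the inverse determinant of cohomology of this family twisted by a point of $J^1$. By \eqref{eq:grr},
\[
\pi^*c_1(\CL)=(4+16)\,\Theta=20\,\Theta .
\]
The spaces $U$ and $U'$ form the rank four bundles
\[
\CU=R^1q_*(R_0\otimes\CP^5),\qquad\CU'=R^1q_*(R_0^\vee\otimes\CP^{-5})
\]
on $J$. The corresponding direct images in degree zero vanish by stability. By \eqref{eq:grr}, both bundles have Chern character $4+100\,\Theta$. Hence both have total Chern class $e^{100\Theta}$ and total Segre class $e^{-100\Theta}$.

The local product structure \eqref{eq:luna} gives an exact sequence of cones
\[
0\to N_{X/S}\to C_XM_5\to C_SM_5|_X\to0 .
\]
The bundle $\pi^*N_{X/S}$ is trivial, because $X$ is a $J$-orbit in $S$. So $\pi^*s(X,M_5)$ is the Segre class of $\pi^*(C_SM_5|_X)$, by \cite[Example~4.1.6]{Ful}.

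To identify this cone, note that the split bundles form a smooth substack of the moduli stack, whose normal bundle has fibers $U\oplus U'$. By \eqref{eq:luna}, a function in $I_S^k$ pulls back to a function that vanishes to order $2k$ along this substack. Taking the term of that order identifies $\bigoplus_kI_S^k/I_S^{k+1}$ with the $\mathbb G_m$-invariants in the symmetric algebra of the conormal bundle. Therefore $\pi^*(C_SM_5|_X)$ is the cone of tensors of rank at most one in $\CU\otimes\CU'$.

The projectivization of this cone is $\BP(\CU)\times_J\BP(\CU')$. Its hyperplane class is the sum $h+h'$ of the hyperplane classes of the factors. Pushing forward the powers $(h+h')^{6+k}$ gives
\begin{align*}
\pi^*s(X,M_5)&=\sum_{i,j\ge0}\binom{6+i+j}{3+i}\frac{(-100\,\Theta)^{i+j}}{i!\,j!}\\
&=20-70\,(100\,\Theta)+126\,(100\,\Theta)^2 .
\end{align*}
Since $\Theta^2=2$ and $\deg\pi=16$, the integral equals
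\[
\frac2{16}\left(\binom{24}2\cdot20^2\cdot20-24\cdot20\cdot7000+1260000\right)=\frac{108000}{8}=13500 .\qedhere
\]
\end{proof}

\subsection{The volume of the moduli space}
In genus two, the Verlinde formula \cite{BeL,Fal} reads
\[
h^0(M_r,\CL^k)=r(k+r)^{r-1}\sum_{m}\ \prod_{1\le i\le j\le r-1}\Big(2\sin\frac{\pi(m_i+\dots+m_j)}{k+r}\Big)^{-2}.
\]
The sum is over positive integers $m_0,\dots,m_{r-1}$ with sum $k+r$, and the summand is invariant under their cyclic permutations. Restrict the sum to the terms in which $m_0$ is largest, and let $k\to\infty$. Dominated convergence gives Witten's formula \cite{Wit}
\begin{equation}\label{eq:witten}
\CL^{r^2-1}=\frac{(r^2-1)!\;r^2}{(2\pi)^{r(r-1)}}\,Z_r,\qquad Z_r=\sum_{m_1,\dots,m_{r-1}\ge1}\ \prod_{i\le j}(m_i+\dots+m_j)^{-2}.
\end{equation}
The numbers $Z_r$ are special values of the zeta functions of the root systems $A_{r-1}$, which are computed in \cite{GS,Zha}. For $r=2,3,4$, formula \eqref{eq:witten} gives $1$, $2$ and $46$, in agreement with \cite{NR,Ort,Pau}. For $r=5$, we use the evaluation
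\[
Z_5=\frac{\pi^{20}}{650970015609375};
\]
see \cite{Zha}. It gives
\begin{equation}\label{eq:volume}
\CL^{24}=\frac{24!\cdot25}{2^{20}\cdot650970015609375}=22724 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:five}}
The description of the base locus is Corollary~\ref{cor:base}. Corollary~\ref{cor:isolated} and Proposition~\ref{prop:blowup} show that the blowup of the reduced base locus resolves $\theta_5$.

Let $Z$ be the base scheme of $|\CL|$. By \cite[Proposition~4.4]{Ful},
\[
d_5(C)=\CL^{24}-\int_Z(1+c_1(\CL))^{24}\cap s(Z,M_5).
\]
Each of the $25\,\nu_5(C)$ isolated points is reduced and lies in the smooth locus, so it contributes $1$ to the integral. By Proposition~\ref{prop:blowup}, the component of $Z$ supported on $X$ has the same inverse image as $X$ on the blowup along $X$. By birational invariance \cite[Proposition~4.2]{Ful}, it has the same Segre class as $X$. Proposition~\ref{prop:segre} and \eqref{eq:volume} now give
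\[
d_5(C)=22724-13500-25\,\nu_5(C)=9224-25\,\nu_5(C).
\]
This completes the proof. \qed

\section{The degree in higher rank}\label{sec:higher}

We now turn to arbitrary rank, and set $n=r^2-1$. Both proofs use the following standard fact. If $\theta_r$ is defined at finitely many points that are isolated in one and the same fiber, then the sum of its local degrees at these points is at most $d_r(C)$.

\subsection{Dependence on the curve}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Choose general points $x_1,\dots,x_n\in J^1$. A general divisor in $|r\Theta|$ is integral, so it contains $n$ points that impose independent conditions on $|r\Theta|$. Hence the $x_i$ impose independent conditions, and the unique divisor $D$ through them is general.

The fiber $\theta_r^{-1}(D)$ consists of $d_r(C)$ stable bundles, at which the divisors $\{s_{x_i}=0\}$ meet transversally. By Corollary~\ref{cor:isolated}, these divisors also meet transversally at the $r^2\nu_r(C)$ Raynaud bundles in $M_r$.

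Let $C_t$ be a versal deformation of $C=C_0$ over a small ball, and extend the $x_i$ to sections $x_i(t)$. The relative moduli space of stable bundles with trivial determinant is smooth over the ball. By the implicit function theorem, for small $t$ the transversal intersection points deform to
\[
d_r(C)+r^2\nu_r(C)
\]
distinct transversal intersection points of the divisors $\{s_{x_i(t)}=0\}$. By semicontinuity, those that come from $\theta_r^{-1}(D)$ have a theta divisor. We claim that the others have one as well, provided that the Jacobian of $C_t$ has Picard number one.

Let $R\in M_r$ be a Raynaud bundle of class $B$. By Proposition~\ref{prop:raynaud}(1) and the compactness of $J^1$, every bundle $E$ near $R$ in the relative moduli space satisfies $h^0(E\otimes x)\le1$ for all $x$. Let $\mathcal Z$ be the reduced analytic subset of such bundles that have no theta divisor. After shrinking the neighborhood, we may assume that $\mathcal Z$ is connected. Over $\mathcal Z$ we have $h^0(E\otimes x)=1$ for all $x$, so these spaces form a line bundle on the family of Jacobians over $\mathcal Z$. Its fiberwise Chern class is locally constant, and equals $-\hat B$ at $R$. Since $r\ge5$, the class $\hat B$ is not proportional to $\Theta$. So every curve over which $\mathcal Z$ has a point has a Jacobian of Picard number at least two. This proves the claim.

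Now take $t$ small and very general. Then the Jacobian of $C_t$ has Picard number one, and $d_r(C_t)=d_r^{\gen}$. The theta map of $C_t$ is defined at all the deformed points. It sends them to the unique divisor through the $x_i(t)$, and they are isolated in this fiber. Hence $d_r^{\gen}\ge d_r(C)+r^2\nu_r(C)$.

For the last assertion, consider the quadratic form $Q(B)=(B\cdot\Theta)^2-2B^2$ on $\NS(J)/\BZ\Theta$ \cite{Kan}. For a positive integer $\Delta\equiv0,1\pmod4$, the Humbert surface of discriminant $\Delta$ is the locus of principally polarized abelian surfaces for which $Q$ represents $\Delta$ primitively. It is a surface in the moduli space of principally polarized abelian surfaces, and for $\Delta>1$ its general point is a Jacobian \cite[Chapter~IX]{vdG}.

The number $\Delta=r(r-4)$ satisfies these conditions. If $Q(B)=r(r-4)$, then $B\cdot\Theta\equiv r\pmod2$. After adding a multiple of $\Theta$, we may assume that $B\cdot\Theta=r$, and then $B^2=2r$. So $\nu_r(C)$ is positive, and being even it is at least two.
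\end{proof}

\subsection{Growth of the degree}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $D\in|(r-1)\Theta|$ be general. Beauville proved that the fiber $\theta_r^{-1}(\Theta+D)$ is finite \cite[Proposition~1.1]{Bea1}. It contains the $d_{r-1}(C)$ distinct points $F\oplus\CO_C$ with $F\in\theta_{r-1}^{-1}(D)$, and all these $F$ are stable.

The local degree of $\theta_r$ at such a point is the Hilbert--Samuel multiplicity of the ideal of the fiber. It is therefore at least the multiplicity of $M_r$ at that point. By \eqref{eq:luna}, the latter is the degree $\binom{2r-4}{r-2}$ of the Segre variety $\BP^{r-2}\times\BP^{r-2}$. This proves the first inequality.

Since $d_2(C)=1$ and $\binom{2j}{j}\ge4^j/(2\sqrt j)$ for $j\ge1$, we obtain
\[
d_r(C)\ge\prod_{j=1}^{r-2}\binom{2j}{j}\ge\frac{2^{(r-2)^2}}{\sqrt{(r-2)!}} .\qedhere
\]
\end{proof}

\end{document}
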